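\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4-1}
\DeclareMathOperator{\Ai}{Ai}
\def\ben{\begin{equation}}
\def\een{\end{equation}}
\def\half{\tfrac12}
\def\cT{{\cal T}}
\def\Oi{O(\hbar^\infty)}

\begin{document}

\title{Corrections to Thomas-Fermi densities to all orders from a single orbital}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number density, kinetic-energy density, and density matrix of many
non-interacting fermions in a smooth one-dimensional well are shown to be, to
all orders in $\hbar$, quadratic forms in the orbital at the Fermi level. The
resulting expansions of the densities are explicit, are regular at turning
points, have proven error bounds, and extend to any number of wells. The first
new order lowers the uniform relative error of the density from $O(\hbar)$ to
$O(\hbar^3)$.
\end{abstract}

\maketitle

Thomas-Fermi (TF) theory \cite{TF} becomes relatively exact in the
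semiclassical limit \cite{LS73}, so it ought to be the first term of an
expansion. For the density, that expansion has been elusive. The gradient
series can be continued as far as one likes, but it has no shell oscillations
and no evanescent tail, and it diverges at turning points. In one dimension,
Kohn and Sham supplied the missing effects one region at a time \cite{KS65},
and later work refined and extended their formulas \cite{LL75,RB08,CLEB10}.

The best general formula is that of Ribeiro, Lee, Cangi, Elliott, and Burke
\cite{RLCEB15}. For $N$ fermions of unit mass in a well with two turning
points, they replaced $n^{\rm TF}=p/(\pi\hbar)$ by
\ben
n^{\rm sc}=\frac{p}{\hbar}\Big[\sqrt z\Ai^2+\frac{\Ai'^{\,2}}{\sqrt z}
+\Big(\frac{\hbar\omega\csc\alpha}{p^2}-\frac1{2z^{3/2}}\Big)\Ai\Ai'\Big].
\label{old}
\een
Here $p$, $\omega$, $\alpha$, and $S$ are the classical momentum, frequency,
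angle, and action at the Fermi energy, and the Airy functions have argument
$-z=-(3S/2\hbar)^{2/3}$. How large is the error of Eq.~(\ref{old}), and what
comes next?

The derivations of Eq.~(\ref{old}) are formal and stop at the leading
corrections \cite{RLCEB15,RB18}. Reference \cite{RB18} lists the density matrix
and multiple wells as open extensions. The former is known at leading order
away from turning points \cite{SLMS21}, and the latter have been explored
numerically \cite{RB17}. The sharpest theorems we know for general smooth
potentials, valid in any dimension, give the leading term with relative error
$O(\hbar)$ in the bulk and $O(\hbar^{1/3})$ at the edge \cite{DL21}. Higher
orders have been found for sums of eigenvalues \cite{BB20}.

Here we obtain every order of the density, with proof. Let the orbitals
$\phi_0,\dots,\phi_{N-1}$ be filled, and let $\phi\equiv\phi_N$, with energy
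$E$ and density $\rho=\phi^2$, have occupation $f\in[0,1]$. Then
\begin{widetext}
\ben
n(x)\sim\frac1{\hbar\Omega}\Big[A\rho+\frac{\hbar^2}{4}\big(B\rho'+C\rho''\big)\Big]
+\big(f-\half\big)\rho,
\qquad
\Omega_0=\omega,\quad A_0=p^2,\quad
B_0=\frac{d}{dx}\ln\frac{p}{\sin\alpha},\quad C_0=1,
\label{main}
\een
\end{widetext}
where $A=A_0+\hbar^2A_1+\hbar^4A_2+\dots$, and likewise for $B$, $C$, and
$\Omega$. All coefficients are classical quantities at energy $E$. They are
generated by Eq.~(\ref{ABC}), and the first corrections are written out in
Eq.~(\ref{first}). For $\phi$ one may use either the exact orbital, when no
matching point is needed, or the Airy form of Eq.~(\ref{u}), when no
Schr\"odinger equation need be solved.

The precise statement is as follows. Let $v(x)$ be smooth ($C^\infty$) and
bounded below. Suppose that for each energy in an open window there are turning
points $x_-<x_+$ with $v'(x_\pm)\ne0$, with $v$ below that energy between them
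and above it outside. We assume neither analyticity nor anything about the
shape of the well below the window. Then all $A_k$, $B_k$, and $C_k$ are smooth
on the whole line. If $n^{(k)}$ is obtained by truncating every series after
$\hbar^{2k}$, and $\Phi=(\phi,\hbar\phi')^T$, then for small $\hbar$
\ben
|n-n^{(k)}|\le c_k\,\hbar^{2k+1}|\Phi|^2\le c_k'\,\hbar^{2k+1}\,n .
\label{bound}
\een
The constants are uniform for $E$ in a compact part of the window and $x$ in
any fixed bounded interval $J$, which we take to extend past both turning
points. Thus the {\em relative} error is controlled even where $n$ is
exponentially small. We show below that Eq.~(\ref{old}) has the accuracy of
$k=0$, so each $k\ge1$ improves on it.

The key to the proof is that the commutator of the density matrix with a smooth
function of $x$ involves only levels near $E$. This fact underlies the
Christoffel-Darboux formula for the harmonic oscillator \cite{H40}, and was
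used for general wells in a study of fluctuations \cite{DL23}. We combine it
with a ladder relation that expresses all nearby orbitals through $\Phi$. This
shows that an expansion with smooth coefficients exists. The coefficients can
then be read off in the allowed region, and a telescoping sum carries the
result into the tails.

We first fix notation. Let $Q=p^2=2(E-v)$, with $p=i|p|$ where $Q<0$, and
\ben
S=\int_{x_-}^xp\,dx',\qquad \alpha=\omega\int_{x_-}^x\frac{dx'}p,
\een
so that $\alpha(x_+)=\pi$. The classical average is
$\langle F\rangle=(\omega/\pi)\int_{x_-}^{x_+}F\,dx/p$. Taking $Q$ as the
coordinate near $x_-$, and using
$\int_0^QG(q)q^{-1/2}dq=Q^{1/2}\int_0^1G(Qs)s^{-1/2}ds$, one sees that for
smooth $F$ the equation
\ben
Qb'+\half Q'b=F
\label{b}
\een
has a solution $b=p^{-1}\int_{x_-}^xF\,dx'/p$ that is smooth at $x_-$. It is
also smooth at $x_+$ if $\langle F\rangle=0$, and its derivatives are bounded
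by those of $F$. In particular, $\alpha/p$ is smooth at $x_-$ and
$(\pi-\alpha)/p$ at $x_+$. So the natural coordinate of Ref.~\cite{NS79},
\ben
X=-\cos\alpha,\qquad X'=\omega\sin\alpha/p>0,
\een
is smooth everywhere. Below, $\Oi$ means smaller than every power of $\hbar$,
and $\simeq$ means equal up to $\Oi$, derivatives included. A series with
smooth coefficients stands for any smooth function of $\hbar$ with that Taylor
series.

The orbitals follow from Langer's transformation \cite{La37}, carried to all
orders in the manner of Cherry \cite{Ch50}. For $x<x_+$,
\ben
u=\Big(\frac{2\Omega}{\hbar^{1/3}|\zeta'|}\Big)^{1/2}\Ai(-\hbar^{-2/3}\zeta)
\label{u}
\een
solves $\hbar^2u''+Qu=0$ if $\zeta\zeta'^2+\half\hbar^2\{\zeta,x\}=Q$, where
the braces denote the Schwarzian derivative. Put
$\zeta=\zeta_0+\hbar^2\zeta_1+\dots$, with $\zeta_0=(3S/2)^{2/3}$. Each
$\zeta_k/\zeta_0'$ obeys Eq.~(\ref{b}) with $F$ known from lower orders, and so
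is smooth. Between the turning points, the modulus and phase expansions of
$\Ai$ \cite{Ol74} give
\ben
u\simeq\sqrt{2w}\,\cos\Big(\frac\Sigma\hbar-\frac\pi4\Big),\quad
w=\frac{\Omega}{\pi P},\quad P=\Sigma',
\label{wkb}
\een
with $\Sigma=\frac23\zeta^{3/2}-\frac5{48}\hbar^2\zeta^{-3/2}+\dots$. Here
$P=p+\hbar^2P_1+\dots$ is the usual WKB series, fixed by
$P^2=Q+\hbar^2P^{1/2}(P^{-1/2})''$. Each term of $\Sigma=S+\hbar^2S_1+\dots$ is
an odd power of $p$ times a function smooth at $x_-$, which fixes the constants
of integration. Thus
\begin{gather}
P_1=\frac{v''}{4p^3}+\frac{5v'^2}{8p^5},\qquad
\zeta_1=\zeta_0^{-1/2}\Big(S_1+\frac5{72S}\Big),\nonumber\\
S_1=\frac{5v'}{24p^3}-\frac1{24}\,\partial_E\int_{x_-}^x\frac{v''}p\,dx'.
\end{gather}
The mirror construction from $x_+$ gives $u_+$ and $\Sigma_+$, with
$\Sigma_+'=-P$. Hence $I=(\Sigma+\Sigma_+)/\pi$ depends only on the energy:
\ben
I=\frac1\pi\int_{x_-}^{x_+}\!p\,dx
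-\frac{\hbar^2}{24\pi}\,\partial_E\int_{x_-}^{x_+}\frac{v''}p\,dx+\dots
\label{I}
\een
We define $\Omega=dE/dI$, and use a dot for $\partial/\partial I$ at fixed $x$.

At $I=\hbar(j+\half)$ we have $u\simeq(-1)^ju_+$, so the two join into an
approximate eigenfunction. To find its norm, integrate
$2u^2=\hbar^2(u'\partial_Eu-u\,\partial_Eu')'$ from each side to an interior
point. The result is $\half\hbar^2(u'd-ud')$, where
\[
d=\partial_E[u-(-1)^ju_+]\simeq
-\frac{\pi\sqrt{2w}}{\hbar\Omega}\sin\Big(\frac\Sigma\hbar-\frac\pi4\Big).
\]
This is $\pi wP/\Omega=1$. The levels in the window are known to correspond one
to one, within $O(\hbar^2)$, to the solutions of $S(x_+)=\pi\hbar(j+\half)$
\cite{Ya10}, so their spacing is of order $\hbar$. By the spectral theorem and
the Schr\"odinger equation, the joined function therefore equals a normalized
orbital up to $\Oi$. It has $j$ nodes, so that orbital is $\phi_j$. With
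$\Psi=(u,\hbar u')^T$ and $\Phi_j=(\phi_j,\hbar\phi_j')^T$,
\ben
I(E_j)\simeq\hbar(j+\half),\qquad \Phi_j=\Psi+\Oi|\Psi| .
\label{orb}
\een
The relative form of the error is immediate in the allowed region, where
$|\Psi|$ exceeds a power of $\hbar$. For $x\le x_-$, the function
$y=\hbar\phi_j'/\phi_j$ is positive and obeys $\hbar y'=|Q|-y^2$, which bounds
it uniformly on bounded intervals. The function $\tilde y=\hbar u'/u$ is also
positive, and
\[
\hbar(y-\tilde y)'=-(y+\tilde y)(y-\tilde y)+\Oi .
\]
Integrating from a point to the left of $J$ gives $y-\tilde y=\Oi$ on this part
of $J$. Since $\phi_j/u=1+\Oi$ at $x_-$, Eq.~(\ref{orb}) follows. Here and
below, the right tail is treated in the same way.

Next we derive the ladder relation. Equation (\ref{u}) gives
$\dot u=bu'+\half(\dot\Omega/\Omega-b')u$, where
$b=\dot\zeta/\zeta'=\alpha/p+O(\hbar^2)$. Differentiating once more in $x$,
\ben
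\hbar\dot\Psi={\sf G}\Psi,\qquad
{\sf G}=\frac\alpha p\begin{pmatrix}0&1\\-Q&0\end{pmatrix}+O(\hbar),
\label{lax}
\een
with ${\sf G}$ smooth in $x$, $I$, and $\hbar$. Let ${\sf T}_s$ solve
$\partial_s{\sf T}_s={\sf G}(I+s\hbar){\sf T}_s$ with ${\sf T}_0=1$. Then
$\Phi_{N+s}\simeq{\sf T}_s\Phi$, and at leading order
\ben
\phi_{N+s}=\cos(s\alpha)\,\phi+\frac{\sin(s\alpha)}p\,\hbar\phi'+O(\hbar)|\Phi| .
\label{ladder}
\een
The mirror construction, with its sign $(-1)^s$, gives the same leading order,
and we join the two matrices by a fixed partition of unity. Because
$\sin\alpha/p\neq0$, Eq.~(\ref{ladder}) implies
$|\Phi|^2\le c\,(\phi_{N-1}^2+\phi_{N-2}^2)$. This is the second inequality of
Eq.~(\ref{bound}).

We also need long steps, $|s|\le m$ with $1\le m\le\hbar^{-1/4}$. Multiply
${\sf T}_s$ by $\vartheta(m^2Q)$, where $\vartheta$ is smooth, equals 1 above
$-1$, and vanishes below $-2$. The ladder relation survives, because all the
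orbitals involved are $\Oi$ where $Q<-\hbar^{1/2}$. On the support of
$\vartheta$, $m\,{\rm Im}\,\alpha$ is bounded, so ${\sf T}_s=O(m)$ at
$\hbar=0$. Since ${\sf G}(I+s\hbar)$ is within $O(m\hbar)$ of its value at
$\hbar=0$, Gronwall's inequality gives
$|{\sf T}_s|\le cm\exp(cm^3\hbar)=O(m)$. Differentiating the equation for
${\sf T}_s$ then shows that every derivative of $\vartheta{\sf T}_s$ in $x$ and
$\hbar$ is bounded by a power of $m$.

Now consider the density matrix
$\gamma(x,y)=\sum_{j<N}\phi_j(x)\phi_j(y)+f\phi(x)\phi(y)$. Cut $X$ off
smoothly outside $J$, and apply the preceding results on an interval containing
its support. For $f=0$, the commutator of $X$ with $\gamma$ is
\begin{multline}
[X(x)-X(y)]\,\gamma(x,y)\\
=\sum_{j<N\le l}X_{jl}\,[\phi_l(x)\phi_j(y)-\phi_j(x)\phi_l(y)],
\label{CD}
\end{multline}
where $X_{jl}=\int X\phi_j\phi_l\,dx$ and $l$ includes any continuum. If $H$ is
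the Hamiltonian, then $H-E_j$ maps $F\phi_j+G\hbar\phi_j'$ to $\hbar$ times an
expression of the same type. So, for every $L$,
\ben
(H-E_j)^LX\phi_j=\hbar^L(F_L\phi_j+G_L\hbar\phi_j'),
\label{HL}
\een
where $F_L$ and $G_L$ are smooth, compactly supported, and polynomial in $E_j$
and $\hbar$. The part of $X\phi_j$ at energies farther than $c\hbar^{3/4}$ from
$E_j$ therefore has norm $\Oi$. This remains true after applying powers of $H$,
so it holds pointwise. As $N=O(1/\hbar)$, only terms with
$m=l-j\le\hbar^{-1/4}$ matter in Eq.~(\ref{CD}).

For those terms, Eq.~(\ref{HL}) gives
\ben
X_{jl}=\Big(\frac{\hbar}{E_l-E_j}\Big)^L\!\int\phi_l\,(F_L\phi_j+G_L\hbar\phi_j')\,dx .
\label{Xjl}
\een
The prefactor is $O(m^{-L})$. The ladder turns the integrand into a quadratic
form in $\Phi$. Using $2\phi\phi'=\rho'$ and
$2\hbar^2\phi'^2=\hbar^2\rho''+2Q\rho$, integration by parts reduces the
integral to the form $\int F\rho\,dx$. Let $b$ solve Eq.~(\ref{b}) with right
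side $F-\langle F\rangle$. The identity
$\frac14\hbar^2\rho'''+Q\rho'+\half Q'\rho=0$ yields the hypervirial relation
\cite{Hi60}
\ben
\int F\rho\,dx\simeq\langle F\rangle-\frac{\hbar^2}4\int b'''\rho\,dx,
\label{hyp}
\een
and iterating it expands $X_{jl}$ in powers of $\hbar$. Expanding to a given
order costs a power of $m$ that does not depend on $L$. Since $L$ is arbitrary,
each coefficient and remainder of $X_{jl}$ decays faster than any power of $m$.
There are $m$ pairs $(j,l)$ for each $m$, so we may insert the ladder in
Eq.~(\ref{CD}) and sum order by order. Restoring $f$,
\ben
\gamma(x,y)\simeq\frac{\Phi(x)^T\,{\sf M}(x,y)\,\Phi(y)}{X(x)-X(y)},
\label{gam}
\een
where ${\sf M}(x,y)=-{\sf M}(y,x)^T$ is a power series in $\hbar$ whose
coefficients are smooth on $J\times J$. The division is legitimate because the
remainder in Eq.~(\ref{CD}) vanishes at $x=y$ and its derivatives are also
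$\Oi$. Letting $y\to x$ shows that $\hbar n$ is a quadratic form in $\Phi$ with
smooth coefficients at every order.

To identify these coefficients, fix $x$ strictly between the turning points.
By Eq.~(\ref{wkb}), $\phi_j^2\simeq w+{\rm Im}\,g$ for levels near $E$, where
$g=w\,e^{2i\Sigma/\hbar}$. Split the sum over levels with a smooth cutoff
$\chi(E_j)$ that equals 1 near $E$ and vanishes a little below it. The deep part
has a smooth weight $h$, and for such weights the gradient expansion is a
theorem \cite{DS99,DL21}:
\ben
\sum_jh(E_j)\,\phi_j^2(x)\simeq\frac1{\pi\hbar}\;
{\rm f.p.}\!\int_{v(x)}^\infty\frac{h(E')\,dE'}{P(x,E')},
\label{grad}
\een
with the finite part taken term by term. (The functional calculus yields a
series in odd powers of $p$. Choosing $h$ supported near $E$ identifies that
series as $1/P$.) We sum $\chi w$ by the Euler-Maclaurin formula, and its
integral combines with Eq.~(\ref{grad}) so that $\chi$ drops out. For $\chi g$
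we use the difference equation
\ben
(e^{\hbar\partial_I}-1)\,\cT=\half(e^{\hbar\partial_I}+1),
\label{diff}
\een
whose formal solution is $\cT=\half\coth(\half\hbar\partial_I)$. It determines
$\cT(\chi g)$ as $g$ times a power series, since each order requires only a
division by $e^{2i\alpha}-1\ne0$. The sum then telescopes. Altogether,
\ben
n-(f-\half)\rho\simeq\cT w+{\rm Im}\,\cT g .
\label{bulk}
\een
Write $\cT w=Rw/(\hbar\Omega)$ and $\cT g=Zg/(\hbar\Omega)$. With
${\cal B}_{2r}$ the Bernoulli numbers and $\kappa=\cot$,
\begin{align}
R&=P\;{\rm f.p.}\!\int_v^E\frac{dE'}P
+\frac\Omega w\sum_{r\ge1}\frac{{\cal B}_{2r}\hbar^{2r}}{(2r)!}\,\partial_I^{2r-1}w,
\nonumber\\
Z&=\frac{\hbar\Omega}{2i}\,W\Big(\frac1{2i}\frac d{da}\Big)\kappa(a)\Big|_{a=\dot\Sigma},
\label{RZ}
\end{align}
where $W(s)=e^{-2is\dot\Sigma}g(I+\hbar s)/g(I)$ is a polynomial in $s$ at each
order in $\hbar$. Equation (\ref{main}) reproduces Eq.~(\ref{bulk}) if the
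operator $A+\frac14\hbar^2(B\partial_x+C\partial_x^2)$ multiplies $w$ by $R$
and $g$ by $Z$. Since $w\propto1/P$, the difference of these conditions is
$Z-R=-CP^2+\half i\hbar(BP-CP')$. Therefore
\begin{gather}
C=\frac{R-{\rm Re}\,Z}{P^2},\qquad
B=\frac{CP'+2\hbar^{-1}{\rm Im}\,Z}{P},\nonumber\\
A=R+\frac{\hbar^2}4\Big[B\frac{P'}P-CP\Big(\frac1P\Big)''\Big].
\label{ABC}
\end{gather}
Only even powers of $\hbar$ occur, because $Z$ is a real series in $i\hbar$.
Beyond the turning points, ${\rm Re}\,Z$ and $i\,{\rm Im}\,Z$ mean the parts of
$Z$ that are even and odd in $p$. Near and beyond $x_+$ we use
$\dot\Sigma=\pi-\dot\Sigma_+$.

The separate terms in Eq.~(\ref{ABC}) diverge at the turning points, but the
divergences must cancel. Fix $E$, and let $\hbar\to0$ through the values for
which $I(E)=\hbar(N+\half)$. In the allowed region $\Phi$ takes every direction
within a distance $O(\hbar)$, so a continuous quadratic form that is $O(\hbar)$
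on $\Phi$ vanishes. Hence Eq.~(\ref{main}) and the diagonal of Eq.~(\ref{gam})
agree there coefficient by coefficient, and $A_k$, $B_k$, and $C_k$ stay
bounded as $x\to x_\pm$ from inside. Being even in $p$, each is a smooth
function of $(x,E)$ divided by a power of $Q$. By Taylor's theorem in $Q$, each
is therefore smooth. Equation (\ref{gam}) now gives Eq.~(\ref{bound}) on the
closed interval $[x_-,x_+]$.

For $x<x_-$ the absolute error in Eq.~(\ref{gam}) is too crude. Let $D_j$ be
the first term of Eq.~(\ref{main}), evaluated for level $j$. The formal
solutions $\sqrt w\,e^{\pm i\Sigma/\hbar}$ come from the same substitution as
Eq.~(\ref{u}), so they obey Eq.~(\ref{lax}) on both sides of $x_-$. A quadratic
form is determined by its values on their three products. On those products,
Eq.~(\ref{diff}) says that $D_{j+1}-D_j=\half(\phi_j^2+\phi_{j+1}^2)$. After
inserting ${\sf T}_1$, this is an identity between power series with smooth
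coefficients. By Eq.~(\ref{orb}), it holds for the true orbitals with error
$\Oi|\Phi_j|^2$. Summing from a level $j_0$ at a small fixed energy below $E$,
the full series in Eq.~(\ref{main}) has error at most
\ben
\Oi\sum_{j\le N}|\Phi_j|^2+O(\hbar^{-1})\sum_{j\le j_0}|\Phi_j|^2 .
\label{tail}
\een
These orbitals can all be taken positive for $x\le x_-$, where
\[
\phi_j'\phi-\phi_j\phi'=\frac{2(E-E_j)}{\hbar^2}\int_{-\infty}^x\phi_j\phi\,dx'\ge0 .
\]
So $\phi_j/\phi$ is largest at $x_-$. Since $\phi(x_-)$ is of order
$\hbar^{-1/6}$ and $\hbar\phi_j'/\phi_j$ is bounded, we get
$|\Phi_j(x)|\le c\,\phi_j(x_-)\,\phi(x)$. Every $\phi_j(x_-)$ is bounded by a
power of $1/\hbar$, and it is exponentially small for $j\le j_0$ \cite{DS99}.
Thus Eq.~(\ref{tail}) is $\Oi\rho$, which completes the proof of
Eq.~(\ref{bound}) for the exact orbital.

If Eq.~(\ref{u}) is used instead, truncating $\zeta$, $I$, and $\Omega$ changes
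$\zeta$ and $\Omega$ by $O(\hbar^{2k+2})$. As in Eq.~(\ref{lax}), $\Psi$ then
changes by $O(\hbar^{2k+1})$ times $(\hbar u',-Qu)^T$, plus
$O(\hbar^{2k+2})|\Psi|$. The only part of Eq.~(\ref{main}) of order $1/\hbar$
is $(\hbar^2u'^2+Qu^2)/(2\hbar\omega)$, and this is stationary in that
direction. So Eq.~(\ref{bound}) still holds, with the switch from $u$ to $u_+$
made at any fixed interior point.

To make the first correction explicit, let
$\lambda=\dot\omega/\omega-\omega/p^2$, let $\kappa^{(r)}$ be the $r$th
derivative of $\kappa$ at $\alpha$, and let dots now mean $\omega\partial_E$.
Equation (\ref{RZ}) gives
\begin{align}
R&=p^2+\hbar^2\Big(\frac{v''}{3p^2}+\frac{3v'^2}{4p^4}+\frac{\omega\lambda}{12}\Big)+\dots,
\nonumber\\
Z&=\frac{\hbar\Omega}{2i}\Big[\kappa(\dot\Sigma)+\frac{\hbar\,\xi_1}{2i}
-\frac{\hbar^2\xi_2}4+\dots\Big],\\
\xi_1&=\lambda\kappa^{(1)}+\half\dot\alpha\,\kappa^{(2)},\nonumber\\
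\xi_2&=\half(\lambda^2+\dot\lambda)\kappa^{(2)}
+\tfrac16(3\lambda\dot\alpha+\ddot\alpha)\kappa^{(3)}
+\tfrac18\dot\alpha^2\kappa^{(4)}.\nonumber
\end{align}
The one exception is $\dot\Sigma$, which still means
$\Omega\,\partial_E\Sigma=\alpha+\hbar^2\alpha_1+\dots$, so that
\[
\alpha_1=\omega\,\partial_ES_1+\frac{\Omega_1}\omega\alpha,\qquad
\Omega_1=\frac{\omega^2}{24\pi}\,\partial_E^2\int_{x_-}^{x_+}\frac{v''}p\,dx .
\]
Substitution in Eq.~(\ref{ABC}) yields
\begin{widetext}
\begin{gather}
A_1=\frac1{12}\Big[\dot\omega+\frac{v''-\omega^2-3B_0v'}{p^2}\Big],\qquad
C_1=\frac1{12p^2}\Big[\omega(\lambda+3\xi_1)-\frac{2v''}{p^2}-\frac{6v'^2}{p^4}\Big],
\nonumber\\
B_1=\frac1p\Big[C_1p'+P_1'-B_0P_1-\Omega_1\cot\alpha
+\omega\alpha_1\csc^2\alpha+\frac{\omega\xi_2}4\Big].
\label{first}
\end{gather}
\end{widetext}

The kinetic-energy density $t=-\half\hbar^2\partial_x^2\gamma|_{y=x}$ is the
same sum as $n$ with weights $E_j-v$. By Eq.~(\ref{gam}), $\hbar t$ is also a
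smooth quadratic form in $\Phi$. The argument above applies with $\cT$ acting
on $Qw/2$ and $Qg/2$, and with the last term of Eq.~(\ref{main}) multiplied by
$Q/2$. Equation (\ref{ABC}) again gives the coefficients, and the error is
again $O(\hbar^{2k+1})|\Phi|^2$. At lowest order,
\ben
t^{(0)}=\frac{p^2}6n^{(0)}-\frac{\hbar p\cot\alpha}{12}\rho'
+\big(f-\half\big)\frac{p^2\rho}3 .
\een
The two expansions together give the density of a three-dimensional slab, whose
potential depends only on $x$, to all orders. At chemical potential $\mu$ it
equals $[(\mu-v)n-t]/(2\pi\hbar^2)$ per spin, with the levels below $\mu$
filled.

The density matrix also has a simple lowest order. Equations (\ref{ladder}) and
(\ref{hyp}) give $X_{jl}\to\langle X\cos m\alpha\rangle=-\half\delta_{m1}$.
Only one term of Eq.~(\ref{CD}) survives, and
\begin{multline}
\gamma^{(0)}=\frac\hbar{2\omega}\,
\frac{\phi(x)X'(y)\phi'(y)-X'(x)\phi'(x)\phi(y)}{X(x)-X(y)}\\
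+\big(f-\half\big)\phi(x)\phi(y).
\label{gam0}
\end{multline}
Its diagonal is $n^{(0)}$. The next term of ${\sf M}$ is
$\hbar[\nu(x){\sf J}+O(x-y)]$, with ${\sf J}$ the antisymmetric unit matrix,
and it adds $\pm\nu(\hbar^2\phi'^2+Q\phi^2)/X'+O(\hbar)|\Phi|^2$ to the
density. Equation (\ref{bound}) forces $\nu=0$ in the allowed region. Being
smooth, $\nu$ then vanishes to all orders at $x_\pm$, so $\nu\Phi=\Oi$ outside.
Hence $|\gamma-\gamma^{(0)}|\le c\hbar\max|\Phi|^2+\Oi$, with the maximum taken
between $x$ and $y$. This is $O(\hbar)$ in the interior and $O(\hbar^{2/3})$ on
all of $J\times J$, at any separation.

To recover Eq.~(\ref{old}), take $f=0$ and use ${\sf T}_{1/2}$ to express
$\Phi$ through $\Psi$ at $I=N\hbar$. Since
$(\cT-\half)e^{\hbar\partial_I/2}=1/[2\sinh(\half\hbar\partial_I)]$,
Eqs.~(\ref{main}), (\ref{bound}), and (\ref{ABC}) hold there with $\rho=u^2$,
with no last term, and with this operator in place of $\cT$. In particular,
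$\kappa=\csc$ and $B_0=(p'-\omega\csc\alpha)/p$. For $k=0$, and up to
$O(\hbar)u^2$, Eq.~(\ref{u}) gives $\hbar\rho'=-4\omega\Ai\Ai'$ and
\begin{multline*}
\frac{p^2u^2+\hbar^2u'^2}{2\hbar\omega}
=\frac p\hbar\Big(\sqrt z\Ai^2+\frac{\Ai'^{\,2}}{\sqrt z}\Big)\\
+\Big(\frac{p'}p-\frac p{2\hbar z^{3/2}}\Big)\Ai\Ai' .
\end{multline*}
Adding $-B_0\Ai\Ai'$ produces Eq.~(\ref{old}). This proves that $n^{\rm sc}$
obeys Eq.~(\ref{bound}) with $k=0$.

The size of the gain depends on the region.

\noindent{\em Classically-allowed:} The relative error of $n^{(k)}$ is
$O(\hbar^{2k+2})$. For $f=0$, with $I(E)=N\hbar$ and $\kappa=\csc$,
\begin{multline}
n=\frac p{\pi\hbar}
+\frac\hbar{24\pi}\Big(\frac{2v''}{p^3}+\frac{3v'^2}{p^5}-\frac{\omega\lambda}p\Big)\\
-\frac\omega{2\pi p}\Big[\frac{\cos(2\Sigma/\hbar)}{\sin\alpha}
+\frac{\hbar\xi_1}2\sin\frac{2\Sigma}\hbar\Big]+O(\hbar^2).
\label{allowed}
\end{multline}
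This carries the Kohn-Sham formula \cite{KS65} one order further. The smooth
term in $\omega\lambda$ depends on the whole orbit, so no gradient expansion
contains it.

\noindent{\em Evanescent:} The relative error is $O(\hbar^{2k+1})$. To the left
of $x_-$, the leading term is $n=[f+(e^{2|\alpha|}-1)^{-1}]\rho$, a geometric
series over the lower orbitals.

\noindent{\em Turning point:} Here $n$ is of order $\hbar^{-2/3}$ and $\rho$ is
of order $\hbar^{-1/3}$, so the relative error is $O(\hbar^{2k+4/3})$. In
Eq.~(\ref{main}), $B_0(x_\pm)=(v''-\omega^2)/(3v')$, which is just what cancels
the pole of $A_1$.

Two solvable cases provide analytic checks. For the harmonic oscillator with
$\hbar=\omega=1$ and an even number $N$ of particles,
\ben
n(0)=\frac{2\,\Gamma(\frac{N+1}2)}{\pi\,\Gamma(\frac N2)}
=\frac{\sqrt{2N}}\pi\Big(1-\frac1{4N}+\frac1{32N^2}+\dots\Big).
\een
Equation (\ref{allowed}) reproduces all three terms. Equation (\ref{old}) gives
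$1/(12\pi)-1/(18\pi^2)$ in place of $1/32$, so its error really is of the order
allowed by $k=0$.

For the Morse potential $v_0(e^{-2ax}-2e^{-ax})$, the test case of
Ref.~\cite{RLCEB15}, the lowest order is {\em exact} when the exact orbital is
used and level $N+1$ is bound. There $X$ is an affine function of $Y=e^{ax}$,
and $Y\phi=y_+\phi_{N+1}+y_0\phi+y_-\phi_{N-1}$, with a similar recurrence for
each lower level \cite{OS06}. Also
$E_{N\pm1}-E=\pm\hbar\omega-\half\hbar^2a^2$. Applying $H-E$ to the recurrence
gives
\[
y_+\phi_{N+1}-y_-\phi_{N-1}=-\hbar Y'\phi'/\omega+{\rm const}\times\phi .
\]
Equation (\ref{CD}) has a single term, and averaging it over $N$ and $N+1$
particles gives Eq.~(\ref{gam0}) with $f=\half$, and hence with any $f$.

Finally, suppose that at energies in the window there are several wells, all
with simple turning points. Let $\Pi$ project on the occupied levels, the
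highest of which, $\mu$, stays in a compact part of the window. Choose one
well, and an interval $J$ that contains it and ends in the adjacent forbidden
regions. Let $\tilde v$ be a single-well potential that equals $v$ near $J$,
with orbitals $\tilde\phi_j$. Let $\chi(x)$ be a cutoff that equals 1 near $J$
and is supported where $\tilde v=v$. Orbitals are exponentially small in the
barriers \cite{DS99}, so multiplication by $\chi$ turns those of either
potential into $\Oi$ solutions for the other. Hence, on $J\times J$,
\ben
\gamma(x,y)\simeq\sum_{j,l}\langle\chi\tilde\phi_j|\Pi|\chi\tilde\phi_l\rangle\,
\tilde\phi_j(x)\tilde\phi_l(y),
\een
where the sum stops at a small fixed energy above $\mu$. Let $N$ now label the
level of $\tilde v$ nearest $\mu$. Every other level is at least $c\hbar$ from
$\mu$, so $\Pi\chi\tilde\phi_j\simeq\chi\tilde\phi_j$ for $j<N$ and
$\Pi\chi\tilde\phi_j\simeq0$ for $j>N$. The one remaining matrix element is
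$f=\|\Pi\chi\tilde\phi_N\|^2\in[0,1]$. All our expansions therefore hold in
each well, up to an added absolute error $\Oi$, with $N+f$ the number of
particles in that well. If level $N$ is separated from the levels of the other
wells by some power of $\hbar$, then $f\simeq0$ or $1$, as fixed by filling the
levels in order \cite{HS84}. Within a well, resonant tunneling can do no more
than make $f$ fractional. For example, $f\simeq\half$ for an odd number of
particles in a symmetric double well.

Equation (\ref{main}) is asymptotic, and we have not tested its higher orders
numerically at small $N$. Its error constants are not uniform as $E$ approaches
a barrier top or the bottom of the well, or as $|x|\to\infty$. General
three-dimensional potentials, Coulomb singularities, and interactions remain
open. For smooth one-dimensional wells at regular energies, however, the
corrections to TF theory are now available to every order, and one orbital
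determines them all.

\end{document}
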